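# Sparse Matrix Factorization Without Spurious Valleys Is Blockwise Low-Rank Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximating a matrix by a product of sparse factors is a non-convex problem. For two factors whose rank-one supports are equal or disjoint, it is known to split into independent low-rank approximations and to have no spurious local valley. We prove a converse, valid for any number of factors and any constraints on their supports: if no target matrix creates a spurious local valley, then the set of products is described by independent rank bounds on disjoint rectangular blocks. When the closure of this set has any other form, spurious valleys occur for an open set of targets and survive every continuous reparametrization. Consequently, for fixed supports with a benign landscape, a best approximation can be computed in randomized polynomial time. A benign architecture also needs at least $2n^{3/2}-n$ coefficients to represent an $n\times n$ Hadamard matrix. The dimension of the Monarch matrices attains this bound, and butterfly factorizations with three or more factors have spurious local minima. The classification extends to weighted losses.

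## 1. Introduction

Fast transforms, hierarchical matrix formats and pruned linear networks all save memory and operations by replacing a dense matrix with a product of sparse ones [4, 5, 9]. Given a target $A\in\mathbb R^{m\times n}$, the factors are sought by solving

$$
\begin{aligned}
&\underset{X^1,\dots,X^N}{\text{Minimize}} && L(X^1,\dots,X^N)=\|A-X^1\cdots X^N\|^2\\
&\text{subject to} && \operatorname{supp}(X^\ell)\subseteq I^\ell \text{ for all }\ell,\ \text{ for some }(I^1,\dots,I^N)\in\mathcal I .
\end{aligned}
\tag{SMF}
$$

We call the family $\mathcal I$ of allowed supports an *architecture*. It may encode a budget of nonzero entries, or consist of a single tuple of *fixed supports*.

Le, Riccietti and Gribonval [9] studied two factors with fixed supports. They proved that this problem is NP-hard in general. They also found families of supports that are solved by blockwise singular value decompositions (SVDs) and are *benign*, meaning that $L$ has no spurious local valley for any $A$.

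The aim of this work is to determine what a benign architecture can represent. There are two reasons to ask.

1. **Landscape and tractability.** It is natural to conjecture that an architecture is tractable exactly when it is benign. The LU supports refute one implication [9, Section 4.4]. The other one was left open.
2. **Design of architectures.** Sparse factorizations are often trained by local methods [4, 5]. Low-rank, Monarch and hierarchically off-diagonal low-rank (HODLR) matrices have benign parametrizations [9], but each of them is a collection of independent low-rank blocks. One would like a benign architecture with the near-linear cost of a fast transform.

First, we show that independent low-rank blocks are the only possibility. Whatever its depth and its supports, a benign architecture represents the same matrices as a two-factor architecture of the simplest family in [9]. This is a converse to the Eckart–Young theorem [6] for sparse matrix factorization.

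Second, we derive the open implication in the following form. For benign fixed supports, the optimal value and an optimal matrix are computable in randomized polynomial time.

Third, we determine the cost of a benign landscape. A benign architecture with $o(n^{3/2})$ coefficients captures a vanishing fraction of the energy of a Hadamard matrix, although $O(n\log n)$ coefficients represent the Walsh–Hadamard transform exactly.

The absence of spurious objects in dense linear networks is classical [2, 8, 21]. Trager, Kohn and Bruna [20] traced it to the geometry of determinantal varieties, and gave examples where it fails after a change of norm. We follow them in separating the set of products from its parametrization.

For sparse networks, the results we know of are sufficient conditions and particular obstructions. Lin, Sun and Zhang [12] give benign sparse linear networks and an example with a spurious valley. In [9, Theorem 4.20], spurious objects are derived from a $2\times2$ LU pattern in the supports. Existence of minimizers is studied in [10], and approximation guarantees for butterfly matrices in [11, 17]. To our knowledge, no classification was available, even for two factors.

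Our starting point is a notion from approximation theory: sets whose intersection with every ball is connected [1, 22]. It is closely related to Banchoff's spherical two-piece property [3]. We show that this property becomes rigid when rows and columns can be rescaled.

In summary, the contributions of this paper are:

1) We classify the sets of matrices represented by benign architectures (Theorem 2.4).
2) We give an algorithm that finds the blocks from the supports (Theorem 4.1).
3) We prove a sharp lower bound for Hadamard matrices (Theorem 4.2) and deduce that butterfly factorizations have spurious local minima (Corollary 4.3).
4) We show that the sufficient condition of [9, Theorem 3.3] is necessary for supports with repeated rows (Theorem 4.4), and we treat weighted losses (Theorem 4.5).

### 1.1. Notations

All matrices are real. We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Frobenius norm, $\odot$ for the entrywise product, and $\mathbb B(A,\rho)$ for the closed ball. The empty set counts as connected.

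A *position* is an element of $[m]\times[n]$, and a *line* is a row or a column. A *rectangle* is a set $K=R\times C$ of positions. It is a *square of size $s$* if $|R|=|C|=s$. The submatrix of $Z$ on $K$ is $Z_K$.

The matrix $E_e$ has a one at position $e$ and zeros elsewhere. For a set $P$ of positions, $1_P=\sum_{e\in P}E_e$, and we abbreviate $P\cup\{e\}$ and $P\setminus\{e\}$ to $P+e$ and $P-e$. A *matching* is a set of positions no two of which share a line. Every matching is a *perfect matching* of exactly one square, which we call its square.

The set of feasible products in (SMF) is $\Pi(\mathcal I)$. The *number of coefficients* of $\mathcal I$ is the largest value of $\sum_\ell|I^\ell|$. It bounds the dimension of the semialgebraic set $\Pi(\mathcal I)$ and of its closure. For two factors $X,Y^\top$ with supports $I\subseteq[m]\times[r]$ and $J\subseteq[n]\times[r]$, the *rank-one supports* are $\mathcal S_k=\{(i,j):(i,k)\in I,\ (j,k)\in J\}$.

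## 2. Benign sparse matrix factorization is blockwise low-rank approximation

### 2.1. Spurious objects and block low-rank sets

**Definition 2.1 (Spurious objects).** Let $L$ be a continuous function on a topological space $\Theta$.

- A *local valley* is a path-connected component of a non-empty sublevel set $\{L\le c\}$.
- It is *spurious* if it contains no global minimizer [9].
- It is *strictly spurious* if the infimum of $L$ on it is larger than $\inf_\Theta L$ [12].
- A *spurious local minimum* is a local minimizer that is not global.

An architecture is *benign* if, for every $A$, the function $L$ of (SMF) has no spurious local valley.

**Definition 2.2 (Block low-rank set).** Let $B_\alpha=R_\alpha\times C_\alpha$ be pairwise disjoint rectangles, and let $1\le r_\alpha\le\min(|R_\alpha|,|C_\alpha|)$. The associated *block low-rank set* is

$$
\Big\{Z:\ \operatorname{supp}(Z)\subseteq\textstyle\bigcup_\alpha B_\alpha,\quad \operatorname{rank}Z_{B_\alpha}\le r_\alpha\ \text{ for all }\alpha\Big\}.
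$$

A block is *deficient* if $r_\alpha<\min(|R_\alpha|,|C_\alpha|)$.

Different blocks may share rows or columns, but not positions. A block that is not deficient carries no constraint, so we always cut it into $1\times1$ blocks. The dimension of the set is $\sum_\alpha r_\alpha(|R_\alpha|+|C_\alpha|-r_\alpha)$. We recall the known positive result.

**Theorem 2.3 ([9, Theorems 3.3 and 4.12]).** *Consider two factors with fixed supports whose rank-one supports are pairwise equal or disjoint. For every $A$, problem (SMF) is solved by one truncated SVD per distinct rank-one support, and $L$ has no spurious local valley and no spurious local minimum.*

Our main result is the converse.

**Theorem 2.4.** *Let $\mathcal I$ be any architecture, with any number of factors, and let $M$ be the closure of $\Pi(\mathcal I)$. The following are equivalent.*

1) *$M$ is a block low-rank set.*
2) *$M$ is the set of products of a two-factor architecture as in Theorem 2.3, with at most $2\dim M$ coefficients.*
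3) *For every $A$, the function $Z\mapsto\|A-Z\|$ has no spurious local minimum on $M$.*

*If they fail, there is a non-empty open set of targets $A$ with the following property. For every continuous map $\Phi:\Theta\to M$ with dense image, $\|A-\Phi(\cdot)\|^2$ has a strictly spurious valley, and it has a spurious local minimum if $\Phi$ is onto.*

*In particular, the sets $\Pi(\mathcal I)$ with $\mathcal I$ benign are exactly the block low-rank sets.*

**Remark 2.5.** The theorem identifies the sets that admit a benign parametrization. A particular parametrization of such a set can still create valleys. For example, the LU supports have $M=\mathbb R^{n\times n}$ and are not benign [9]. Section 4.3 gives a class of supports where this does not happen.

### 2.2. Spurious valleys and intersections with balls

**Definition 2.6 (Ball-connected set).** A set $M$ is *ball-connected* if $M\cap\mathbb B(A,\rho)$ is connected for all $A$ and $\rho$.

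**Lemma 2.7.** *Let $M$ be closed and not ball-connected. Then there is a non-empty open set of targets with the property stated in Theorem 2.4.*

*Proof.* Some intersection $M\cap\mathbb B(A_0,\rho)$ is the union of two disjoint non-empty compact sets. Enclose them in disjoint open sets $U_1,U_2$. By compactness, there is $\eta>0$ such that $M\cap\mathbb B(A_0,\rho+3\eta)\subseteq U_1\cup U_2$. The sets $F_i=M\cap\mathbb B(A_0,\rho+3\eta)\cap U_i$ are compact. Put $d_i(A)=\operatorname{dist}(A,F_i)$, and number the sets so that $d_1(A_0)\le d_2(A_0)\le\rho$.

Let $Z_1\in F_1$ be nearest to $A_0$. For $A=A_0+t(Z_1-A_0)$ with $0<t\le1$, it is the only point of $F_1\cup F_2$ nearest to $A$. Hence the open set
$$
\mathcal A=\{A:\ \|A-A_0\|<\eta,\ d_1(A)<d_2(A)\}
$$
is non-empty. For $A\in\mathcal A$ we have $d_2(A)<\rho+\eta$ and $M\cap\mathbb B(A,\rho+2\eta)\subseteq F_1\cup F_2$.

Let $L=\|A-\Phi(\cdot)\|^2$. The sublevel set $\{L\le(\rho+2\eta)^2\}$ is covered by the disjoint open sets $\Phi^{-1}(U_1)$ and $\Phi^{-1}(U_2)$. By density it meets the second one, so one of its path-connected components lies in $\Phi^{-1}(U_2)$. On this component $L\ge d_2(A)^2$, whereas $\inf L=d_1(A)^2$. This is a strictly spurious valley.

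Finally, a point of $F_2$ nearest to $A$ is a spurious local minimum of the distance on $M$. Any preimage of it is a spurious local minimum of $L$. ∎

We will often use the following observation. If $M$ is ball-connected and $Z^0$ is a strict local minimizer of $\|A-\cdot\|$ on $M$, then $Z^0$ is the only point of $M\cap\mathbb B(A,\|A-Z^0\|)$. Indeed, it is isolated in this connected set.

## 3. Structure of ball-connected sets of matrices

**Definition 3.1 (Admissible set).** A set $M\subseteq\mathbb R^{m\times n}$ is *admissible* if it is non-empty, closed, ball-connected, and stable under left and right multiplication by arbitrary diagonal matrices.

In Sections 3.1 to 3.3, $M$ is admissible. In particular, setting a line of an element of $M$ to zero gives an element of $M$. We first show that $M$ is linear in each line. We then read its constraints from matchings, and show that overlapping constraints merge into blocks.

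### 3.1. Linearity along rows and columns

For a matrix $Z$ and a rectangle $K$, the *slice* $M(Z,K)$ is the set of $Y\in\mathbb R^K$ such that replacing $Z_K$ by $Y$ in $Z$ gives an element of $M$.

**Lemma 3.2.** *Every slice has a connected intersection with every ellipsoid*
$$
\Big\{Y:\ \textstyle\sum_{(i,j)\in K}u_iv_j(Y_{ij}-A_{ij})^2\le c\Big\},\qquad u_i,v_j>0 .
$$
*If the slice is non-empty and the lines of $K$ contain no nonzero entry of $Z$ outside $K$, then the slice is admissible.*

*Proof.* Extend $A$ by the entries of $Z$ outside $K$, and give the weight $t>0$ to every remaining row and column. Let $M_t$ be the intersection of $M$ with the resulting ellipsoid in $\mathbb R^{m\times n}$. The map $Y\mapsto\operatorname{diag}(\sqrt u)\,Y\operatorname{diag}(\sqrt v)$ preserves $M$ and sends this ellipsoid to a ball. So $M_t$ is compact and connected.

The sets $M_t$ decrease as $t\to\infty$, hence their intersection is connected. It consists of the elements of $M$ that agree with $Z$ outside $K$ and whose restriction to $K$ is in the given ellipsoid. This proves the first claim. For the second, the slice is closed, and scaling a line of $K$ does not change the entries outside $K$. ∎

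**Lemma 3.3 (Linearity).** *Suppose that some elements of $M$ agree outside one line. Replacing this line by any linear combination of their lines gives an element of $M$.*

*Proof.* Let $\mathcal N$ be the slice along that line. It is non-empty, closed, and stable under multiplication by scalars, so it suffices to prove that it is convex. By the Bunt–Motzkin theorem [15, 22], a non-empty closed subset of a Euclidean space is convex if every point has a unique nearest point in it.

Suppose that $a$ has two nearest points $p,q\in\mathcal N$, at distance $\rho$, with $p_j\ne q_j$. The set
$$
\big\{x:\ \|x-a\|^2-\tfrac12(x_j-p_j)(x_j-q_j)\le\rho^2\big\}
$$
is an ellipsoid with axes parallel to the coordinate axes, and it contains $p$ and $q$. By Lemma 3.2, its intersection with $\mathcal N$ is connected. So it contains some $x\in\mathcal N$ with $x_j$ strictly between $p_j$ and $q_j$. Then $\|x-a\|^2<\rho^2$, a contradiction. ∎

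### 3.2. Circuits and critical squares

**Definition 3.4 (Circuit).** A matching $\mu$ is *realizable* if $1_\mu\in M$. A *circuit* is a matching that is not realizable, but all of whose proper subsets are. The square of a circuit is called *critical*. A set of positions is *independent* if it contains no circuit.

By scaling, a matrix whose support is a matching $\mu$ belongs to $M$ if and only if $\mu$ is realizable. Subsets of realizable matchings are realizable.

**Lemma 3.5.** *Every matrix with independent support belongs to $M$.*

*Proof.* We use induction on the size of the support. If the support is a matching, it is realizable. Otherwise some line has at least two nonzero entries. Split this line into its entries, and apply the induction hypothesis and Lemma 3.3. ∎

**Lemma 3.6 (Exchange).** *Every perfect matching of a critical square is a circuit.*

*Proof.* Let $\delta+(i,j)+(k,l)$ be a circuit. Since transpositions generate all permutations, it suffices to show that $\delta+(i,l)+(k,j)$ is a circuit.

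The slice $\mathcal N=M(1_\delta,\{i,k\}\times\{j,l\})$ is admissible. Write its elements as $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$. It contains $E_{11}$ and $E_{22}$, but not the identity $\mathbf I_2$. We claim that

$$
\text{no element of }\mathcal N\text{ has } ad\ne0 \text{ and } bc=0. \tag{3.1}
$$

Indeed, if $b=0$, multiply the first column by $t$ and the first row by $1/t$, and let $t\to0$. This gives $\operatorname{diag}(a,d)\in\mathcal N$, hence $\mathbf I_2\in\mathcal N$. The case $c=0$ is symmetric.

The only matrices with $ad=0$ in $\mathbb B(\mathbf I_2,1)$ are $E_{11}$ and $E_{22}$. Since $\mathcal N\cap\mathbb B(\mathbf I_2,1)$ is connected, it contains a matrix with $ad\neq0$. By (3.1), this matrix has $abcd\ne0$. Setting lines to zero shows that $E_{12}$, $E_{21}$ and $\left[\begin{smallmatrix}0&0\\c&d\end{smallmatrix}\right]$ belong to $\mathcal N$.

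Suppose that $E_{12}+E_{21}\in\mathcal N$. Then $\left[\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right]\in\mathcal N$. Linearity in the second column gives $\left[\begin{smallmatrix}0&b\\c&d\end{smallmatrix}\right]\in\mathcal N$. Linearity in the first row then gives $\left[\begin{smallmatrix}a&0\\c&d\end{smallmatrix}\right]\in\mathcal N$, contradicting (3.1).

Thus $\delta+(i,l)+(k,j)$ is not realizable, while $\delta+(i,l)$ and $\delta+(k,j)$ are. It therefore contains a circuit $\delta'+(i,l)+(k,j)$ with $\delta'\subseteq\delta$. Applying what we just proved to this circuit shows that $\delta'+(i,j)+(k,l)$ is not realizable. By minimality, $\delta'=\delta$. ∎

It follows that no critical square properly contains another one. The next lemma is the only place where the proof of Theorem 2.4 uses more about products than their stability under scaling. It is the classical link between minors and disjoint paths [13].

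**Lemma 3.7.** *If $Z\in\Pi(\mathcal I)$ and $\det Z_K\ne0$, then some element of $\Pi(\mathcal I)$ has a perfect matching of $K$ as its support.*

*Proof.* Write $Z=X^1\cdots X^N$. By the Cauchy–Binet formula, there are index sets $T_0,\dots,T_N$ of equal size, with $K=T_0\times T_N$, such that $\det X^\ell_{T_{\ell-1}\times T_\ell}\ne0$ for all $\ell$. Each of these determinants has a nonzero term in its Leibniz expansion. Keep only the entries of $X^\ell$ that occur in this term. The new factors are feasible, and their product has the required support. ∎

If $M$ is the closure of $\Pi(\mathcal I)$, Lemmas 3.6 and 3.7 and continuity give

$$
\det Z_K=0\quad\text{for every } Z\in M \text{ and every critical square } K. \tag{D}
$$

### 3.3. Two constructions of spurious local minima

Under (D), overlapping circuits tend to create local minima. Suppose that $\{(1,1),(2,2)\}$ and $\{(2,2),(3,3)\}$ are circuits, and let $A=\operatorname{diag}(\frac45,1,\frac45)$. Then $E_{22}$ is a strict local minimizer, with loss $\frac{32}{25}$. The matrix $\operatorname{diag}(\frac45,0,\frac45)$ has loss $1$, so it cannot belong to $M$. We need a general form of this argument.

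**Definition 3.8 (Pinned position).** A set $P$ of positions *pins* a position $e\notin P$ *through* $\gamma$ if $\gamma+e$ is a circuit whose square $K$ satisfies $P\cap K=\gamma$.

**Lemma 3.9.** *Assume (D). Let $P$ pin $e=(k,l)$ through $\gamma$, and let $f=(i,j)\in\gamma$.*

a) *If $P$ also pins $(k,j)$ or $(i,l)$, then $P$ or $P-f+e$ contains a circuit.*

b) *If $P$ also pins $e'=(k',l')$ through some $\gamma'\ni f$, with $k'\ne k$ and $l'\ne l$, then $P$ or $P-f+e+e'$ contains a circuit.*

*Proof.* Assume that $P$ is independent. Then $Z^0=E_f+10\cdot1_{P-f}$ belongs to $M$ by Lemma 3.5. Let $Z=Z^0+\Delta\in M$ with $\Delta$ small.

Let $K$ be the square of $\gamma+e$. The submatrix of $Z$ on the square of $\gamma$ is close to an invertible matrix supported on $\gamma$. Since $\det Z_K=0$ and $P\cap K=\gamma$, the Schur complement formula gives

$$
\Delta_e=\sum_{(p,q)\in\gamma}\frac{\Delta_{kq}\Delta_{pl}}{Z^0_{pq}}+O(\|\Delta\|^3).
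$$

The same formula shows that $\Delta_x=O(\|\Delta\|^2)$ at every pinned position $x$. The positions $(k,q)$ and $(p,l)$ in the sum are all distinct, so

$$
|\Delta_e|\le|\Delta_{kj}\Delta_{il}|+\tfrac1{20}\|\Delta\|^2+O(\|\Delta\|^3). \tag{3.2}
$$

a) Here $\Delta_{kj}\Delta_{il}=O(\|\Delta\|^3)$. For $A=Z^0+2E_e$,
$$
\|A-Z\|^2-\|A-Z^0\|^2=\|\Delta\|^2-4\Delta_e\ge\tfrac45\|\Delta\|^2-O(\|\Delta\|^3).
$$
So $Z^0$ is a strict local minimizer, and it is the only point of $M\cap\mathbb B(A,2)$. The matrix $A-E_f$ lies in this ball, so it is not in $M$. Its support is $P-f+e$, which contains a circuit by Lemma 3.5.

b) The positions $(k,j),(i,l),(k',j),(i,l')$ are distinct. Adding (3.2) for $e$ and $e'$ gives
$$
|\Delta_e|+|\Delta_{e'}|\le\big(\tfrac12+\tfrac1{10}\big)\|\Delta\|^2+O(\|\Delta\|^3).
$$
For $A=Z^0+\frac45(E_e+E_{e'})$,
$$
\|A-Z\|^2-\|A-Z^0\|^2=\|\Delta\|^2-\tfrac85(\Delta_e+\Delta_{e'})\ge\tfrac1{25}\|\Delta\|^2-O(\|\Delta\|^3).
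$$
Again $Z^0$ is a strict local minimizer, now at squared distance $\frac{32}{25}>1$ from $A$. Hence $A-E_f\notin M$, and its support $P-f+e+e'$ contains a circuit. ∎

### 3.4. From circuits to blocks

**Theorem 3.10.** *An admissible set satisfying (D) is a block low-rank set. Its critical squares of size at least two are the squares of size $r_\alpha+1$ contained in the deficient blocks $B_\alpha$.*

The proof rests on two lemmas, established in Appendices A and B.

**Lemma 3.11.** *Let $M$ be admissible and satisfy (D). There are integers $s_\alpha\ge2$ and pairwise disjoint rectangles $B_\alpha$, each with at least $s_\alpha$ rows and columns, such that the critical squares of size at least two are exactly the squares of size $s_\alpha$ contained in the $B_\alpha$.*

**Lemma 3.12.** *Let $M$ be an admissible subset of a block low-rank set $M_0$. If every matching $\mu$ with $1_\mu\in M_0$ is realizable in $M$, then $M=M_0$.*

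*Proof of Theorem 3.10.* Take the rectangles of Lemma 3.11 with $r_\alpha=s_\alpha-1$. Add a $1\times1$ block for every position that lies in no critical square. Let $M_0$ be the resulting block low-rank set. The positions outside all blocks are the critical squares of size one. Hence (D) gives $M\subseteq M_0$.

If $\mu$ is a matching with $1_\mu\in M_0$, then $\mu$ lies in the union of the blocks and has at most $r_\alpha$ positions in $B_\alpha$. It contains no circuit, so it is realizable. Lemma 3.12 gives $M=M_0$. ∎

*Proof of Theorem 2.4.* Assume 1). Using $r_\alpha$ rank-one supports equal to $B_\alpha$ for each $\alpha$ gives an architecture as in Theorem 2.3, with set of products $M$. It has $\sum_\alpha r_\alpha(|R_\alpha|+|C_\alpha|)\le2\dim M$ coefficients. This proves 2).

Assume 2). A spurious local minimum on $M$ would lift to a spurious local minimum of the two-factor loss, contradicting Theorem 2.3. This proves 3).

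The set $M$ is stable under diagonal multiplications, which can be absorbed into $X^1$ and $X^N$. If $M$ is ball-connected, it is therefore admissible and satisfies (D), and 1) follows from Theorem 3.10. So if 1) fails, Lemma 2.7 applies and gives the open set of targets. Taking $\Phi$ to be the identity of $M$ shows that 3) fails.

Finally, let $\mathcal I$ be benign. Every target has a global minimizer, since otherwise every valley would be spurious. Hence $\Pi(\mathcal I)=M$. There is no strictly spurious valley, so 1) holds. Conversely, every block low-rank set has the benign architecture built in the first paragraph. ∎

## 4. Consequences for tractability and for the choice of an architecture

### 4.1. Benign instances are tractable

Once the blocks are known, a best approximation is obtained by truncated SVDs. As in [9], we count an SVD as a polynomial-time operation. It remains to find the blocks. For fixed supports, let $\theta$ collect the free coefficients, and write $\Phi(\theta)=X^1\cdots X^N$.

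> **Algorithm 1. Approximation with benign fixed supports.**
> 1. Draw the entries of $\theta$ independently and uniformly from $[300N(mn)^3]$.
> 2. Compute the gradient $\nabla\Phi_e(\theta)$ for every position $e$, and discard the zero gradients.
> 3. Compute the connected components $B_\alpha$ of the linear matroid formed by the remaining gradients.
> 4. Set $r_\alpha=\operatorname{rank}\Phi(\theta)_{B_\alpha}$.
> 5. Return the matrix that equals a best rank-$r_\alpha$ approximation of $A_{B_\alpha}$ on each $B_\alpha$, and is zero elsewhere.

**Theorem 4.1.** *For benign fixed supports, with any number of factors, Algorithm 1 runs in polynomial time. With probability at least $0.99$, it finds the blocks and ranks of $\Pi(\mathcal I)$, and then returns a best approximation of $A$ in $\Pi(\mathcal I)$.*

The proof is in Appendix C. The SVDs also give optimal factors for the equivalent two-factor architecture of Theorem 2.4, which has at most twice as many coefficients as the original one. We do not claim an algorithm for rewriting the optimal matrix on the original supports.

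### 4.2. Fast transforms and benign landscapes are incompatible

A Hadamard matrix is a matrix $H\in\{-1,1\}^{n\times n}$ with $HH^\top=n\mathbf I_n$.

**Theorem 4.2.** *Let $H$ be a Hadamard matrix and $M$ a block low-rank set of dimension at most $d$. This covers $M=\Pi(\mathcal I)$ for every benign architecture with $d$ coefficients. Then*
$$
\min_{Z\in M}\frac{\|H-Z\|^2}{\|H\|^2}\ \ge\ 1-\frac{d}{2n^{3/2}-n}.
$$
*When $n$ is a power of four, the Monarch matrices form a block low-rank set of dimension exactly $2n^{3/2}-n$ that contains the Walsh–Hadamard matrix.*

*Proof.* Consider a $p\times q$ block with rank bound $r$. The corresponding submatrix of $H$ has squared Frobenius norm $pq$ and operator norm at most $\sqrt n$. Its best rank-$r$ approximation therefore lowers the loss by at most $\min(pq,rn)$. This estimate is standard in the study of matrix rigidity [14]. We claim that

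$$
r(p+q-r)\ \ge\ \frac{2\sqrt n-1}{n}\,\min(pq,rn). \tag{4.1}
$$

If $pq\ge rn$, then $p+q-r\ge2\sqrt{rn}-r\ge2\sqrt n-1$, because $1\le r\le n$. If $pq<rn$, put $y=r/\sqrt{pq}$, so that $n^{-1/2}\le y\le1$. Then
$$
r(p+q-r)\ge pq\,(2y-y^2)\ge pq\,(2n^{-1/2}-n^{-1}).
$$
Summing (4.1) over the blocks shows that the loss is at least $n^2-nd/(2\sqrt n-1)$, which is the stated bound.

For $n$ a power of four, the Walsh–Hadamard matrix has entries $H_{(i_1,i_2),(j_1,j_2)}=h_{i_1j_1}h_{i_2j_2}$, where $h$ is the Walsh–Hadamard matrix of order $\sqrt n$. Fixing $(i_2,j_1)$ gives $n$ disjoint rank-one blocks of size $\sqrt n\times\sqrt n$. These are the Monarch blocks [5], and the dimension is $n(2\sqrt n-1)$. ∎

**Corollary 4.3.** *Let $n=2^N$ with $N\ge3$, and consider the butterfly supports $I^\ell=\mathbf I_{2^{\ell-1}}\otimes\mathbf 1_{2\times2}\otimes\mathbf I_{2^{N-\ell}}$. For a non-empty open set of targets, $L$ has a strictly spurious valley and a spurious local minimum. The same holds for every continuous parametrization of the set of butterfly matrices.*

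*Proof.* The minimum is attained for every target [11], so $\Pi(\mathcal I)$ is closed. It contains the Walsh–Hadamard matrix.

There are $2nN$ coefficients. When they are all nonzero, we can rescale so that one coefficient in each row of $X^2,\dots,X^N$ equals one, without changing the product. Hence $\dim\Pi(\mathcal I)\le n(N+1)$, which is less than $2n^{3/2}-n$ for $N\ge3$. By Theorem 4.2, the set is not block low-rank, and Theorem 2.4 applies. ∎

### 4.3. An exact criterion on the supports

We regard the supports $I$ and $J$ of two factors as binary matrices with $r$ columns.

**Theorem 4.4.** *Suppose that every row of $I$ occurs more than $r$ times in $I$, and likewise for $J$. Then $(I,J)$ is benign if and only if its rank-one supports are pairwise equal or disjoint.*

*Proof.* Sufficiency is Theorem 2.3. Assume that $(I,J)$ is benign, so that its set of products $M$ is described by Theorem 3.10.

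A *cell* is the product of a class of equal rows of $I$ and a class of equal rows of $J$. Both of its sides exceed $r$. For a cell $Q$, let $\kappa(Q)=\{k:Q\subseteq\mathcal S_k\}$. The restrictions to $Q$ of the elements of $M$ are exactly the matrices of rank at most $|\kappa(Q)|$. If $\kappa(Q)\ne\emptyset$, all squares of size $|\kappa(Q)|+1$ in $Q$ are therefore critical. So $Q$ lies in one block, whose rank bound is $|\kappa(Q)|$.

Let $Q,Q'$ be distinct cells with the same rows, such that $\kappa=\kappa(Q)$ and $\kappa'=\kappa(Q')$ intersect. On $M$, the largest rank of $Z_{Q\cup Q'}$ is $|\kappa\cup\kappa'|$. If the cells were in different blocks, they would vary independently. This rank would then be at least $\min(|\kappa|+|\kappa'|,r+1)>|\kappa\cup\kappa'|$. So they lie in the same block, and $|\kappa\cup\kappa'|\le|\kappa|=|\kappa'|$. Thus $\kappa=\kappa'$.

The same holds for cells with the same columns. Hence $\kappa$ is constant on the cells of each rectangle $\mathcal S_k$. Two rank-one supports that intersect therefore contain each other. ∎

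### 4.4. Weights and missing entries

For an entrywise nonnegative matrix $W$, consider the loss $L_W=\|W\odot(A-X^1\cdots X^N)\|^2$. Zero weights correspond to missing entries. For low-rank approximation, it is known that rank-one weights reduce to the SVD and that some other weights create local minima [7, 19].

**Theorem 4.5.** *Suppose that $L_W$ has no strictly spurious valley for any $A$. Then the closure $M$ of $W\odot\Pi(\mathcal I)$ is a block low-rank set, and $W$ is positive and of rank one on each deficient block.*

*In particular, for positive $W$ and $1\le r<\min(m,n)$, weighted rank-$r$ approximation is benign if and only if $W$ has rank one.*

*Proof.* Up to an additive constant, the squared distance from any matrix to $W\odot(X^1\cdots X^N)$ is a function $L_W$. So $M$ is admissible by Lemma 2.7.

Let $K$ be a critical square of size at least two. Each of its positions is realizable, so $W$ is positive on $K$. By Lemmas 3.6 and 3.7, $\det(Z_{ij}/W_{ij})_{(i,j)\in K}=0$ for all $Z\in M$.

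Choose distinct rows $i,k$ and distinct columns $j,l$ of $K$, and a perfect matching $\delta$ of the rest of $K$. The admissible slice $\mathcal N=M(1_\delta,\{i,k\}\times\{j,l\})$ contains $E_{11}$ and $E_{22}$. Its elements satisfy
$$
ad=\lambda\,bc,\qquad \lambda=\frac{W_{ij}W_{kl}}{W_{il}W_{kj}} .
$$
After exchanging $j$ and $l$ if necessary, $\lambda\le1$.

Suppose that $\lambda<1$, and take $A=E_{11}+tE_{22}$ with $1<t<1/\lambda$. For $E_{11}+\Delta\in\mathcal N$ with $\Delta$ small and nonzero, $\Delta_{22}=\lambda\Delta_{12}\Delta_{21}/(1+\Delta_{11})$. Hence
$$
\|A-E_{11}-\Delta\|^2-t^2=\|\Delta\|^2-2t\Delta_{22}\ge\Big(1-\frac{t\lambda}{1-|\Delta_{11}|}\Big)\|\Delta\|^2>0 .
$$
So $E_{11}$ is a strict local minimizer at distance $t$, while $tE_{22}\in\mathcal N$ is at distance $1$. This contradicts ball-connectedness.

Thus $\lambda=1$ for all choices, and $W_K$ has rank one. Property (D) follows, and Theorem 3.10 applies. Any two rows and two columns of a deficient block lie in a common critical square, so $W$ has rank one on the block.

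For rank-$r$ approximation with positive weights, all squares of size $r+1$ are critical, so $W$ must have rank one. Conversely, rank-one weights are removed by rescaling the rows and columns, and Theorem 2.3 applies. ∎

## 5. Conclusion

We showed that a sparse matrix factorization can be free of spurious valleys for all targets only if its products form a block low-rank set. Additional depth therefore gives benign architectures no additional expressivity. Their best approximations are computed by blockwise SVDs, and they need order $n^{3/2}$ coefficients to represent a Hadamard matrix.

Two questions remain open. One is to decide, beyond Theorem 4.4, which redundant supports parametrize a block low-rank set benignly, and to recover factors on those supports efficiently. The other is to classify the architectures that are benign only for the targets they represent exactly, since our obstructions use targets outside the set of products.

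## References

[1] A. R. Alimov and I. G. Tsar'kov, *Connectedness and solarity in problems of best and near-best approximation*, Russian Math. Surveys, 71 (2016).

[2] P. Baldi and K. Hornik, *Neural networks and principal component analysis: learning from examples without local minima*, Neural Networks, 2 (1989).

[3] T. F. Banchoff, *The spherical two-piece property and tight surfaces in spheres*, J. Differential Geom., 4 (1970).

[4] T. Dao, A. Gu, M. Eichhorn, A. Rudra, and C. Ré, *Learning fast algorithms for linear transforms using butterfly factorizations*, ICML, 2019.

[5] T. Dao et al., *Monarch: expressive structured matrices for efficient and accurate training*, ICML, 2022.

[6] C. Eckart and G. Young, *The approximation of one matrix by another of lower rank*, Psychometrika, 1 (1936).

[7] N. Gillis and F. Glineur, *Low-rank matrix approximation with weights or missing data is NP-hard*, SIAM J. Matrix Anal. Appl., 32 (2011).

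[8] K. Kawaguchi, *Deep learning without poor local minima*, NeurIPS, 2016.

[9] Q.-T. Le, E. Riccietti, and R. Gribonval, *Spurious valleys, NP-hardness, and tractability of sparse matrix factorization with fixed support*, SIAM J. Matrix Anal. Appl., 44 (2023); arXiv:2112.00386.

[10] Q.-T. Le, E. Riccietti, and R. Gribonval, *Does a sparse ReLU network training problem always admit an optimum?*, NeurIPS, 2023.

[11] Q.-T. Le, L. Zheng, E. Riccietti, and R. Gribonval, *Butterfly factorization with error guarantees*, arXiv:2411.04506.

[12] D. Lin, R. Sun, and Z. Zhang, *On the landscape of one-hidden-layer sparse networks and beyond*, arXiv:2009.07439.

[13] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc., 5 (1973).

[14] S. V. Lokam, *Complexity lower bounds using linear algebra*, Found. Trends Theor. Comput. Sci., 4 (2009).

[15] T. Motzkin, *Sur quelques propriétés caractéristiques des ensembles convexes*, Atti Accad. Naz. Lincei Rend., 21 (1935).

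[16] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[17] D. Persson, P. G. Beckman, T. Chen, D. Halikias, and C. Musco, *A recursive butterfly factorization with optimality guarantees*, arXiv:2607.29361.

[18] J. T. Schwartz, *Fast probabilistic algorithms for verification of polynomial identities*, J. ACM, 27 (1980).

[19] N. Srebro and T. Jaakkola, *Weighted low-rank approximations*, ICML, 2003.

[20] M. Trager, K. Kohn, and J. Bruna, *Pure and spurious critical points: a geometric study of linear networks*, ICLR, 2020.

[21] L. Venturi, A. S. Bandeira, and J. Bruna, *Spurious valleys in one-hidden-layer neural network optimization landscapes*, J. Mach. Learn. Res., 20 (2019).

[22] L. P. Vlasov, *Approximative properties of sets in normed linear spaces*, Russian Math. Surveys, 28:6 (1973).

## Appendix A. Proof of Lemma 3.11

Form a graph on the critical squares of size at least two, joining two squares when they share a position. Fix a connected component $\mathcal K$, and let $s\ge2$ be the smallest size of its members. Choose a member of size $s$. Among the rectangles that contain it and all of whose squares of size $s$ are critical, choose a maximal one, $B=R\times C$.

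The squares of size $s$ in $B$ all belong to $\mathcal K$, since two of them that differ in one line intersect. A critical square that meets $B$ cannot have size one, so it belongs to $\mathcal K$. Hence:

$$
\text{every circuit with a position in } B \text{ has at least } s \text{ positions.} \tag{A.1}
$$

We will show that every critical square meeting $B$ is contained in $B$. Since critical squares are not nested, $\mathcal K$ then consists exactly of the squares of size $s$ in $B$. Rectangles from different components are disjoint, so this proves the lemma.

Call a row not in $R$, or a column not in $C$, an *outer line*. Suppose that some critical square meets $B$ and has an outer line. Among these, choose $K'=R'\times C'$ with the least number $t\ge1$ of outer lines. Its size is $s'\ge s$.

Put $R_0=R\cap R'$, $C_0=C\cap C'$ and $b=|C_0|$. Up to transposition, $1\le b\le|R_0|$. We have $b\le s-1$, since otherwise $K'$ would properly contain a critical square of $B$. In particular, $K'$ has an outer column. Throughout, we use Lemma 3.6 to choose perfect matchings freely.

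**Case 1: $K'$ has an outer row.** Let $k'$ be an outer row and $l'$ an outer column of $K'$. Choose $(i,j)\in R_0\times C_0$ and a matching $\delta\subseteq(R_0-i)\times(C_0-j)$ of size $b-1$. Put $e'=(i,l')$ and $f=(k',j)$.

Extend $\delta+e'+f$ to a perfect matching $\gamma'+e'$ of $K'$. The columns of $C_0$ are all used by $\delta+f$, so $\gamma'\cap B=\delta$. Extend $\delta+(i,j)$ to a matching $\gamma+(i,j)\subseteq B$ of size $s$. The added positions lie in columns of $C\setminus C_0$, hence outside $K'$.

The set $P=\gamma\cup\gamma'$ therefore pins $e'$ through $\gamma'\ni f$, and pins $(i,j)$ through $\gamma$. By Lemma 3.9a), there is a circuit $\nu$ contained in $P$ or in $P-f+e'$. It has three properties.

- Neither set contains all of $\gamma'+e'$, and proper subsets of a circuit are realizable. So $\nu$ has a position in $\gamma\subseteq B$.
- Both sets have only $s-1$ positions in $B$. By (A.1), $\nu\not\subseteq B$.
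- Every outer line used by $\nu$ is a line of $K'$. The first set avoids column $l'$, and the second avoids row $k'$.

The square of $\nu$ thus meets $B$ and has between $1$ and $t-1$ outer lines. This contradicts the choice of $K'$.

**Case 2: $R'\subseteq R$ and $t\ge2$.** Let $\mu'$ be a perfect matching of $K'$, and let $\delta=\mu'\cap B$. It has $b$ positions and uses all columns of $C_0$. Extend $\delta$ to a matching $\mu\subseteq R'\times C$ of size $s$. The set $\mu\setminus\delta$ is non-empty. Its positions lie outside $K'$, and each shares its row with a position of $\mu'\setminus\delta$.

Choose $f\in\delta$ and $e\in\mu\setminus\delta$. Since $|\mu'\setminus\delta|=t\ge2$, we can choose $e'\in\mu'\setminus\delta$ in a different row from $e$. Their columns also differ. The set $P=(\mu-e)\cup(\mu'-e')$ pins $e$ through $\mu-e$ and $e'$ through $\mu'-e'$. By Lemma 3.9b), there is a circuit $\nu$ contained in $P$ or in $(\mu\cup\mu')-f$.

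Neither set contains $\mu'$, so $\nu$ has a position in $\mu\setminus\delta$. Being a matching, $\nu$ omits the position of $\mu'\setminus\delta$ in the same row. It therefore avoids an outer column of $K'$. Both sets have only $s-1$ positions in $B$, so $\nu\not\subseteq B$ by (A.1). We reach the same contradiction as in Case 1.

**Case 3: $R'\subseteq R$ and $t=1$.** Now $s'=b+1\le s$, so $s'=s$ and $K'=R'\times(C_0+l')$ for an outer column $l'$.

For $U\subseteq R$ with $|U|=s$ and $V\subseteq C$ with $|V|=s-1$, call $(U,V)$ *good* if $U\times(V+l')$ is critical. The pair $(R',C_0)$ is good. Let $(U,V)$ be good, and let $i\in U$, $j\in V$ and $l\in C\setminus V$. Choose $k'\in U-i$ and a perfect matching $\delta$ of $(U-i-k')\times(V-j)$.

*The pair $(U,V-j+l)$ is good.* Let $P=\delta+(i,l)+(k',l')$. It pins $(k',j)$ through $\delta+(i,l)$, in the square $U\times(V+l)\subseteq B$. It also pins $(i,j)$ through $\delta+(k',l')$, in the square $U\times(V+l')$.

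Apply Lemma 3.9a) with $e=(k',j)$ and $f=(i,l)$. The set $P-f+e$ lies in the critical square $U\times(V+l')$ and avoids row $i$, so it is independent. Hence $P$ contains a circuit. Since $\delta+(k',l')$ is realizable, this circuit contains $(i,l)\in B$. By (A.1), it equals $P$, as required.

*For $k\in R\setminus U$, the pair $(U-i+k,V-j+l)$ is good.* Let $f=(i,j)$ and $P=\delta+f$. This realizable matching pins both $e=(k,l)$ and $e'=(k',l')$ through $P$. By Lemma 3.9b), the matching $\delta+e+e'$ contains a circuit. Since $\delta+e'$ is realizable, this circuit contains $e\in B$. By (A.1), it equals $\delta+e+e'$, as required.

The second exchange lets us reach every $U$, and the first then lets us reach every $V$. So all pairs are good, and all squares of size $s$ in $R\times(C+l')$ are critical. This contradicts the maximality of $B$. ∎

## Appendix B. Proof of Lemma 3.12

Call a matrix *elementary* if it is a sum of indicator matrices of rectangles, called its *tiles*, such that:

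- no two tiles share a row or a column;
- each tile is contained in a block of $M_0$;
- the block $B_\alpha$ contains at most $r_\alpha$ tiles.

**First step: it suffices to treat elementary matrices.** Let $Z\in M_0\setminus M$. If a line of $Z$ is a linear combination of some vectors, then by Lemma 3.3 we can replace it by one of these vectors and stay outside $M$. We make three rounds of such replacements, each of which stays in $M_0$.

1. Replace each nonzero row by one of its restrictions to the blocks, and then do the same for each nonzero column. Afterwards $Z$ is a sum of pieces $Z_\alpha$, supported in $B_\alpha$, of rank at most $r_\alpha$, and no two pieces share a nonzero line.
2. In each $Z_\alpha$, choose a basis of the row space among its rows. Replace every other nonzero row by one of the basis rows. The nonzero rows of $Z_\alpha$ now form at most $r_\alpha$ classes of equal rows.
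3. Each nonzero column of $Z_\alpha$ is a linear combination of the indicator vectors of these classes. Replace it by one of them. Rows in the same class remain equal, so the rank remains at most $r_\alpha$.

The result is an elementary matrix outside $M$.

**Second step: every elementary matrix $Z$ belongs to $M$.** We use induction on the number of nonzero entries. If all tiles are $1\times1$, this is the hypothesis of the lemma. If some tile is a single line with at least two entries, split it into its entries, and use induction and Lemma 3.3.

Otherwise there is a $p\times q$ tile $K\subseteq B_\alpha$ with $p,q\ge2$. Let $\mathcal N=M(Z,K)$, and number the lines of $K$ from one. By induction, $\mathcal N$ contains the indicator matrix of every proper subrectangle of $K$. It is admissible by Lemma 3.2. We must show that $\mathbf 1_{p\times q}\in\mathcal N$.

*Suppose that $B_\alpha$ contains fewer than $r_\alpha$ tiles.* Fix $j\in[q]$. By induction, $\mathcal N$ contains
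$$
E_{1j}+1_{([p]-1)\times([q]-j)}\qquad\text{and}\qquad 1_{([p]-1)\times[q]},
$$
where $[p]-1$ denotes the set $\{2,\dots,p\}$. These two matrices differ only in column $j$. Adding these columns gives $E_{1j}+1_{([p]-1)\times[q]}\in\mathcal N$. Adding the first rows of these matrices over $j$ gives $\mathbf 1_{p\times q}\in\mathcal N$.

*Suppose that $B_\alpha$ contains exactly $r_\alpha$ tiles.* The other tiles in $B_\alpha$ contribute rank $r_\alpha-1$, in other rows and columns. Since $M\subseteq M_0$, every element of $\mathcal N$ has rank at most one.

Let $u_1\in\mathbb R^p$ and $v_1\in\mathbb R^q$ be the first coordinate vectors. Let $u_2$ and $v_2$ be the normalized indicator vectors of the remaining coordinates. Then $u_1v_1^\top$ and $u_2v_2^\top$ belong to $\mathcal N$. Their sum $A$ has two nonzero singular values, both equal to one. By the Eckart–Young theorem, the matrices of rank at most one in $\mathbb B(A,1)$ are exactly
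$$
(\cos\varphi\,u_1+\sin\varphi\,u_2)(\cos\varphi\,v_1+\sin\varphi\,v_2)^\top,\qquad\varphi\in\mathbb R .
$$
The connected set $\mathcal N\cap\mathbb B(A,1)$ contains $u_1v_1^\top$ and $u_2v_2^\top$, so it contains such a matrix with $\cos\varphi\sin\varphi\ne0$. This is a rank-one matrix with no zero entry. Rescaling its rows and columns gives $\mathbf 1_{p\times q}\in\mathcal N$. ∎

## Appendix C. Proof of Theorem 4.1

By Theorem 2.4, the image $M$ of $\Phi$ is a block low-rank set. For generic $\theta$, that is, outside a proper algebraic subset, the Jacobian of $\Phi$ has rank $\dim M$, and all minors of size $r_\alpha$ of $Z=\Phi(\theta)$ in $B_\alpha$ are nonzero. The range of the Jacobian is then the tangent space of $M$ at $Z$. Consequently, $\sum_eG_e\nabla\Phi_e(\theta)=0$ holds if and only if

$$
G_{B_\alpha}^\top Z_{B_\alpha}=0\quad\text{and}\quad G_{B_\alpha}Z_{B_\alpha}^\top=0\qquad\text{for all }\alpha .
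$$

The gradients vanish exactly at the positions outside the blocks, and the matroid of the others is a direct sum over the blocks.

In a deficient block, the dependences supported on a given square of size $r_\alpha+1$ are the multiples of its cofactor matrix, which has no zero entry. This square is therefore a minimal dependent set. Any two positions of the block lie in such a square. So, for generic $\theta$, the connected components of the matroid are exactly the blocks.

Given any basis of a matroid, join a basis element to a non-basis element when exchanging them gives a basis. The components of this graph are the components of the matroid [16]. They can be computed by Gaussian elimination on integers of polynomial length.

Fix a basis of the generic matroid. Specializing $\theta$ cannot make a dependent set independent. Hence the algorithm finds the correct blocks whenever this basis, and all bases obtained from it by one exchange, remain independent. This is ensured by the non-vanishing of at most $1+(mn)^2$ minors of the Jacobian. At most $mn$ further minors, of $\Phi(\theta)$, ensure that the ranks are correct.

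These are at most $3(mn)^2$ nonzero polynomials, each of degree at most $Nmn$. By the Schwartz–Zippel lemma [18], the probability that one of them vanishes is at most
$$
\frac{3(mn)^2\cdot Nmn}{300N(mn)^3}=\frac1{100}.
$$
Since the blocks are disjoint, the loss splits over them, and the last step is optimal by the Eckart–Young theorem. ∎
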